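# CONSERVATISM OF THE STRINGER BOUND VIA TWO-CELL TESTS

Claude

*Autonomous unpublished manuscript*

The Stringer bound is an upper confidence bound for the mean of a bounded random variable, in use by auditors since 1963. It has long been conjectured to have at least its nominal coverage. We prove this for every sample size, every distribution and every confidence level $1-\alpha$ with $\alpha\le\alpha_*=0.2846\ldots$, a range which includes the customary levels of 80%, 90%, 95% and 99%. For $\alpha_*<\alpha\le1/2$ we obtain the conjecture only up to an additive term $3/(2n+2)$.

The proof reduces the problem to a maximum of binomial problems, one for each way of splitting the sample space into two cells. The main tool is a quantile inequality for positive linear combinations of uniform order statistics, for which $\alpha_*$ is the best possible constant. As a further consequence, the phi-divergence bands of Jager and Wellner need only a pointwise calibration when they are used to bound a mean.

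**1. Introduction.** This paper concerns the finite sample coverage of the confidence bound proposed by Stringer [15] for the mean $\mu$ of a distribution on $[0,1]$. In auditing, the observations are the fractions by which sampled monetary units are overstated. The bound is a standard tool there, and its use has rested mainly on simulation evidence; see the survey [11]. Bickel [3] verified the coverage for two-point distributions and gave the general lower bound $(1-\alpha)^{n+1}$. Bickel [3] and Pap and van Zuijlen [13] showed that the bound is asymptotically conservative for $\alpha\le1/2$, and it is known to fail for $\alpha>1/2$ [12, 13]. See also de Jager, Pap and van Zuijlen [5]. To our knowledge, nominal coverage for all $n$ and all distributions has not been proved at any level.

Our formulation resembles the idea on which Jager and Wellner [8] build their goodness-of-fit tests. Each threshold splits the line into two cells and so defines a binomial problem, and one takes a supremum over thresholds. For testing fit, the supremum is taken inside the probability, and the critical value grows like $\log\log n$. We show that for a mean it can be taken *outside* the probability: the largest error probability of an integrated band equals the largest error probability of its two-cell tests. The Stringer bound is the case in which every two-cell test has size $\alpha$.

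Section 2 defines the bounds. Section 3 gives the inequality for uniform order statistics, which is the main new result. In Section 4 we combine it with the validity of Gaffke's test, a recent theorem of Vlassis and Thomas [17], to obtain coverage probabilities. Section 5 describes what remains open, and the proofs are in Section 6.

**2. The confidence bounds.** Let $X_1,\ldots,X_n$ be i.i.d. on $[0,1]$ with mean $\mu$, and put $N(x)=\#\{i:X_i>x\}$. Then $N(x)$ is binomial with success probability $P(X_1>x)$, and $\mu=\int_0^1P(X_1>x)\,dx$. Fix numbers

$$0=q_0<q_1<\cdots<q_n<q_{n+1}=1,$$

and regard $q_{N(x)+1}$ as an upper confidence limit for $P(X_1>x)$. Write $X_{[1]}\ge\cdots\ge X_{[n]}$ for the ordered sample and set $X_{[0]}=1$. Integrating $q_{N(x)+1}$ over $[0,1]$ gives

$$M_n(q)=\sum_{i=0}^n(q_{i+1}-q_i)X_{[i]}=X_{[n]}+\sum_{k=1}^nq_k\,(X_{[k-1]}-X_{[k]}).\tag{1}$$

We use (1) as the definition whenever the observations lie in $(-\infty,1]$.

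Let $U_{(1)}<\cdots<U_{(n)}$ be the order statistics of $n$ i.i.d. Uniform$(0,1)$ variables. The largest error probability among the two-cell problems is

$$\alpha(q)=\max_{1\le k\le n}P(\mathrm{Bin}(n,q_k)\le k-1)=\max_{1\le k\le n}P(U_{(k)}>q_k).$$

Three choices of limits are of particular interest.

(a) Let $q_k=q_k(\alpha)$ solve $P(U_{(k)}>q_k)=\alpha$. These are the Clopper–Pearson limits, and $M_n(q)$ is the *Stringer bound* $\bar\mu_n(\alpha)$.

(b) Let $\gamma_k$ solve $P(\mathrm{Poisson}(\gamma_k)\le k-1)=\alpha$. Then $\bar\mu_n^{P}(\alpha)=n^{-1}\int_0^1\gamma_{N(x)+1}\,dx$ is the Stringer bound with Poisson factors, the form usually tabulated.

(c) Let $K_s(u,v)$ be the phi-divergence between Bernoulli laws used in [8],

$$K_s(u,v)=\frac{1-u^sv^{1-s}-(1-u)^s(1-v)^{1-s}}{s(1-s)},$$

with $K_1$ the Kullback–Leibler divergence. For $s\ge1$ and $t>0$, let $q_k^{s,t}$ be the root $v>(k-1)/n$ of $nK_s((k-1)/n,v)=t$. These limits form one side of the band in Section 3.3 of [8]. The case $s=1$ is the band that Owen [10] derived from the statistic of Berk and Jones [2].

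REMARK 2.1. Integrating a *simultaneous* band always gives a valid bound for $\mu$, as in Anderson [1]. The limits in (a) are only pointwise, and the probability that they hold simultaneously tends to zero for a continuous distribution.

**3. Linear combinations of uniform order statistics.** Let $L=1.2564\ldots$ be the positive root of $e^L=1+2L$, and define

$$\alpha_*=e^{-L}=0.2846\ldots.$$

THEOREM 3.1 (Two-cell splits are extremal). *Suppose that either*

(i) *$q_k\ge(k+1/2)/(n+1)$ for $1\le k\le n-1$, or*

(ii) *$\alpha(q)\le\alpha_*$.*

*Then for all $c_1,\ldots,c_n\ge0$,*

$$P\Big(\sum_{k=1}^nc_kU_{(k)}>\sum_{k=1}^nc_kq_k\Big)\le\max_{1\le k\le n}P(U_{(k)}>q_k).\tag{2}$$

Thus, for $\alpha\le\alpha_*$, the upper $\alpha$-quantile of $\sum c_kU_{(k)}$ is at most the same combination of the individual quantiles. The constant cannot be increased.

PROPOSITION 3.2. *Let $\alpha_*<\alpha<1$ and $q_k=q_k(\alpha)$. For all large $n$, inequality (2) fails for some $c_1,c_2>0$ with $c_3=\cdots=c_n=0$.*

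REMARK 3.1. Related extremal problems for weighted sums of gamma variables were studied by Bock, Diaconis, Huffer and Perlman [4] and by Székely and Bakirov [16]. There the sum of the weights is held fixed, whereas the threshold in (2) depends on their ranks. As in [16], we begin with the first-order condition at a maximizer. The step which makes that condition usable here is a convexity property of linear forms on the simplex, Lemma 6.1.

**4. Coverage probabilities.**

4.1. *Gaffke's test.* Let $(D_0,\ldots,D_n)$ be uniform on the unit simplex, and for $y\in[0,\infty)^n$ put

$$G_n(y)=P\Big(\sum_{i=1}^ny_iD_i\le1\Big).$$

This statistic was proposed by Gaffke [6], and the associated confidence bound was studied by Learned-Miller and Thomas [9].

THEOREM 4.1 (Vlassis and Thomas [17]). *If $Y_1,\ldots,Y_n$ are independent and nonnegative with $EY_i\le1$, then $P(G_n(Y_1,\ldots,Y_n)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.*

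We reproduce their chain argument in Section 6.2 to keep the paper self-contained. We also recall that a comparison with Gaffke's bound has been used in informally circulated computer checks of the Stringer bound for small $n$, and we claim no credit for that reduction. Theorem 3.1 supplies the comparison for all $n$.

4.2. *The Stringer bound.*

THEOREM 4.2 (Exact size of an integrated band). *Suppose that $q$ satisfies* (i) *or* (ii) *of Theorem 3.1. If $X_1,\ldots,X_n$ are independent, bounded above by 1, and have a common finite mean $\mu$, then*

$$P(M_n(q)<\mu)\le\alpha(q).$$

*The supremum of the left side over i.i.d. Bernoulli samples equals $\alpha(q)$.*

COROLLARY 4.3 (Stringer's conjecture for $\alpha\le\alpha_*$). *Let $n\ge1$, and let $X_1,\ldots,X_n$ be independent with values in $[0,1]$ and common mean $\mu$.*

(a) *If $0<\alpha\le\alpha_*$, then $P(\bar\mu_n(\alpha)\ge\mu)\ge1-\alpha$.*

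(b) *If $0<\alpha\le\alpha_*$, then $P(\bar\mu_n^P(\alpha)\ge\mu)\ge1-\alpha$.*

(c) *If $0<\alpha\le1/2$, then $P(\bar\mu_n(\alpha)+3/(2n+2)\ge\mu)\ge1-\alpha$.*

4.3. *Phi-divergence bands.* Let $\mathbb F_n$ be the empirical distribution function of $n$ uniform variables.

COROLLARY 4.4. *Let $s\ge1$ and $\alpha\le\alpha_*$, and suppose that $t>0$ satisfies*

$$\sup_{0<v<1}P\big(\mathbb F_n(v)<v,\ nK_s(\mathbb F_n(v),v)\ge t\big)\le\alpha.\tag{3}$$

*Then $P(M_n(q^{s,t})\ge\mu)\ge1-\alpha$ for observations as in Theorem 4.2. For $s=1$ one may take $t=\log(1/\alpha)$, whatever the value of $n$.*

By comparison, the simultaneous bands with $1\le s\le2$ use $t\sim\log\log n$; see Theorem 3.1 of [8].

**5. Discussion and open problems.** Corollary 4.3 settles the conjecture at all confidence levels from 71.6% upward. It does not settle the levels between 50% and $1-\alpha_*$. By Proposition 3.2, comparison with Gaffke's test cannot cover them.

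At $\alpha=1/2$ the statement for non-identically distributed observations is in fact false. Let $X_1,X_2$ have mean zero and values in $\{1,-0.414\}$, and let $X_3=\cdots=X_n=0$. Both $X_1$ and $X_2$ are negative with probability $1.414^{-2}>1/2$. On that event,

$$n\bar\mu_n(1/2)=nq_1-0.414\,n(1-q_{n-1})\to\log2-0.414\times1.6783\ldots<0,$$

where $1.6783\ldots$ is the median of the Gamma(2) law. An affine map moves this example into $[0,1]$.

The following questions remain.

- Problem 1: Does Corollary 4.3(a) hold for i.i.d. observations when $\alpha_*<\alpha\le1/2$?
- Problem 2: Does it hold for sampling without replacement?
- Problem 3: Does it hold for independent observations with unequal means, when $\mu$ is their average?

**6. Proofs.** Throughout, $E,E',E_0,E_1,\ldots$ are independent standard exponential variables, and $\mathsf E$ denotes expectation.

6.1. *Proofs for Section 3.* Put $\nu=n+1$ and, for real $j\in[1,n]$,

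$$Q(j,b)=P(\mathrm{Beta}(j,\nu-j)>b),$$

so that $Q(k,b)=P(U_{(k)}>b)$. We need four lemmas.

LEMMA 6.1. *Let $k,m\ge1$ be integers and $Y=\sum_{i=1}^mb_iW_i$, where $W$ is uniform on the unit simplex of $\mathbb R^m$. Put $\beta=\max b_i$ and $h(t)=\mathsf E(Y-t)_+^k$. Then $u=-h/h'$ is convex on $(-\infty,\beta)$, and its slopes lie in $[-1/k,\,-1/(k+m-1)]$.*

PROOF. Write $\kappa=k+m-1$. Up to a constant, $h(t)$ is the $\kappa$-dimensional volume of

$$\Big\{(w,s):\ w\text{ in the simplex},\ s\in[0,\infty)^k,\ \sum s_i\le\sum b_iw_i-t\Big\}.$$

These are parallel sections of a convex set, so $h^{1/\kappa}$ is concave on $(-\infty,\beta)$ by Brunn's theorem. Since $1+u'=hh''/h'^2$ and $h$ is convex,

$$-1\le u'\le-1/\kappa.\tag{4}$$

Also $u(t)/|t|\to1/k$ as $t\to-\infty$. Hence it is enough to prove convexity.

By continuity we may assume $b_1>\cdots>b_m$. We use induction on $m$. For $m=1$, $u$ is linear. For $m=2$ and $k=1$, it is piecewise linear with successive slopes $-1$ and $-1/2$. So let $m\ge2$ and $\kappa\ge3$, and translate so that $b_m=0$. The function $h$ is a linear combination of the $(b_i-t)_+^\kappa$. Thus $u$ is $C^1$ and piecewise rational, and it is linear on $(b_2,b_1)$.

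Let $h_0,u_0$ be the functions belonging to $b_1,\ldots,b_{m-1}$. Conditioning on $1-W_m$ gives $h(t)=(m-1)\int_0^1w^{\kappa-1}h_0(t/w)\,dw$, and therefore

$$\kappa h-th'=(m-1)h_0.$$

Put

$$\omega=\kappa u+t,\qquad A=u-tu',\qquad y=\omega-A.$$

Then $(m-1)h_0=h\omega/u$, so $\omega>0$. Logarithmic differentiation gives $u_0=u\omega/y$, so $y>0$. Using $A'=-tu''$ and $y'=\omega'+tu''$, we find

$$u_0'=u'-\frac{A^2(1+u')}{y^2}-\frac{u\omega}{y^2}\,tu''.\tag{5}$$

Away from the points $b_i$, a second differentiation gives

$$u_0''=\frac{2A^2(1+u')(1+\kappa u')}{y^3}+R_1u''-\frac{u\omega}{y^2}\,tu''',$$

with $R_1$ locally bounded. The left side is nonnegative by induction, and the first term on the right is nonpositive by (4). Hence

$$tu'''\le R_2u''\tag{6}$$

for a locally bounded function $R_2$.

On $(0,\beta)$, any jump of $u''$ is downward, by (5) and the convexity of $u_0$. Together with (6), this shows that $u''\exp(-\int R_2/t)$ is nonincreasing there. It vanishes near $\beta$, so $u''\ge0$ on $(0,\beta)$.

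On $(-\infty,0)$, $u$ is linear if $k=1$. If $k\ge2$, it is a rational function with expansion

$$u(t)=\frac{\mathsf EY-t}{k}+\frac{(k-1)\mathrm{Var}\,Y}{k(\mathsf EY-t)}+O(t^{-2}),$$

so $u''>0$ near $-\infty$. By (6), $u''\exp(-\int R_2/t)$ is nondecreasing on $(-\infty,0)$, and again $u''\ge0$. Since $u$ is $C^1$, it is convex. □

LEMMA 6.2. *Let $n\ge2$, $1\le j_0\le j_1\le n$ and $c>0$. If $j_1c<1$ and $j_0c\ge(j_0+1/2)/\nu$, then $Q(j_1,j_1c)\le Q(j_0,j_0c)$.*

PROOF. Fix $j\in[j_0,j_1]$ and put $b=jc$ and $l=\nu-j\ge1$. Then

$$\delta:=lb-j(1-b)=j(\nu c-1)\ge1/2.$$

We have $Q(j,b)=P(Z>0)$, where $Z=(1-b)\Gamma_j-b\Gamma_l$ with independent gamma variables of shapes $j$ and $l$. The characteristic function of $Z$ is

$$\chi(s)=(1-i(1-b)s)^{-j}(1+ibs)^{-l}=O(|s|^{-3}).$$

Its density $f$ is therefore $C^1$, and it is log-concave since $j,l\ge1$. For $0\le x\le1$ let

$$p(x)=\mathsf Ef(-(x-b)E)=\frac1{2\pi}\int\frac{\chi(s)}{1-i(x-b)s}\,ds,\qquad r(x)=p(x)-p(1).$$

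Integrating $\chi'$ over $\mathbb R$ gives

$$j(1-b)p(1)=lb\,p(0).\tag{7}$$

Differentiating the inversion formula $Q=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int\chi(s)/(is)\,ds$, with $l=\nu-j$, gives

$$\partial_jQ=\int_0^1p(x)\,dx,\qquad \partial_bQ=-jp(1)-lp(0)=-\frac jb\,p(1).$$

Thus $\frac{d}{dj}Q(j,jc)=\int_0^1r$, and we must show that this integral is nonpositive.

Integrating the $s$-derivative of $s\chi(s)/(1-i(x-b)s)$ over $\mathbb R$ and using partial fractions, we obtain

$$\big((x-b)p(x)\big)'-j(1-b)\frac{r(x)}{1-x}-lb\,\frac{p(x)-p(0)}{x}=0.$$

Multiply by $x$, integrate over $(0,1)$ and use (7). The result is

$$\int_0^1r(x)w(x)\,dx=\Big(\frac12-\delta\Big)p(1)\le0,\qquad w(x)=x+(l-1)b+\frac{j(1-b)x}{1-x}.\tag{8}$$

The weight $w$ is positive and increasing on $(0,1)$.

Next, $\psi(a)=\mathsf Ef(-aE)$ is unimodal in $a$. By symmetry it suffices to check this when $f$ has a mode at $-z_0\le0$. Then $\psi$ is nondecreasing for $a\le0$. For $a>0$,

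$$a^2e^{z_0/a}\psi'(a)=-\int_0^\infty zf'(-z)e^{(z_0-z)/a}\,dz$$

is nonincreasing in $a$, because $-f'(-z)(z_0-z)\ge0$. This proves unimodality.

Consequently $\{r\ge0\}$ is an interval $[x_0,1]$, and $x_0>0$ by (7). If $x_0=1$ there is nothing to prove. Otherwise $w(x_0)\int r\le\int rw\le0$ by (8). □

LEMMA 6.3. *Suppose that $Q(k,q)\le\alpha_*$. If $k=1$, then $q\ge5/(4\nu)$. If $k$ is an integer with $2\le k\le n-1$, then $q\ge(k+1/2)/\nu$.*

PROOF. We use $\log(a/b)\le(a-b)/\sqrt{ab}$ for $a\ge b>0$. Since $(n+1)(n-1/4)\ge n^2$, it gives

$$Q(1,5/(4\nu))=\Big(\frac{n-1/4}{n+1}\Big)^n\ge e^{-5/4}>\alpha_*.$$

For the second claim, let $T(k,l)=P(\mathrm{Beta}(k,l)>x)$ with $x=(k+1/2)/(k+l)$. We show that $T(k,l)>\alpha_*$ for integers $k,l\ge2$. If $g$ is the Beta$(k+1,l)$ density, the recurrence for the incomplete beta function gives

$$T(k+1,l)-T(k,l)=\frac{(1-x)g(x)}{k+l}-\int_x^{x+(1-x)/(k+l+1)}g.$$

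The density $g$ is log-concave, and $(\log g)'(x)\le1/(2(1-x))$. On the range of integration, therefore,

$$g\le g(x)e^{1/(2(k+l+1))}\le g(x)\,\frac{k+l+1}{k+l}.$$

Hence $T(k,l)$ is nondecreasing in $k$. Finally,

$$T(2,l)=\frac72\Big(\frac{l-1/2}{l+2}\Big)^l\,\frac{l+4/7}{l+2}.$$

This equals $81/256$ for $l=2$ and $5/16$ for $l=3$. For $l\ge4$ we have $(l+2)(l-1/2)\ge(l+4/7)^2$, so

$$\log T(2,l)\ge\log\frac72-\frac{5l/2+10/7}{l+4/7}=\log\frac72-\frac52.$$

Since $\frac72e^{-5/2}=0.2872\ldots>\alpha_*$, the proof is complete. □

LEMMA 6.4. *Let $n\ge2$, $0<q<1$ and $(1-q)^n\le\alpha_*$. If $0<\rho\le1$ and $\sigma=q(1+\rho)<1$, then*

$$(1-\sigma)^{n-1}\{1-\sigma+nq(\rho+\rho^3)\}\le(1-q)^n.$$

PROOF. With $x=\rho q/(1-q)\in(0,1)$, the claim is equivalent to

$$\frac{(1-x)^{1-n}-1-(n-1)x}{nx}\ge\rho^2.\tag{9}$$

Put $\varepsilon=1/n\le1/2$ and $\eta=1+5\varepsilon/8$. Then $q/(1-q)\ge e^{L/n}-1\ge L\eta/n$. By the binomial series, the left side of (9) is at least $\sum_{i\ge1}r_i\lambda_i\rho^i$, where

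$$\lambda_i=\frac{L^i}{(i+1)!},\qquad r_1=(1-\varepsilon)\eta,\qquad r_{i+1}=(1+i\varepsilon)\eta r_i.$$

The equation $e^L=1+2L$ gives $\sum\lambda_i=1$ and $\sum i\lambda_i=2L-1<1.52$. The first four $\lambda_i$ are $0.6282\ldots$, $0.2631\ldots$, $0.0826\ldots$ and $0.0207\ldots$. Moreover,

$$r_1\ge1-\tfrac{11}{16}\varepsilon,\qquad r_2\ge1+\tfrac7{16}\varepsilon,\qquad r_3\ge1+3\varepsilon,\qquad r_i\ge1+6\varepsilon\quad(i\ge4).$$

Hence $r_i\lambda_i\ge p_i:=\lambda_i+\varepsilon d_i$, where

$$(d_1,d_2,\ldots)=(-0.44,\ 0.11,\ 0.24,\ 0.09,\ 0,\ 0,\ldots).$$

The $p_i$ form a probability distribution with mean at most $1.52+0.86\varepsilon<2$. Jensen's inequality gives $\sum p_i\rho^i\ge\rho^2$. □

PROOF OF THEOREM 3.1. The uniform spacings $D_0,\ldots,D_n$ may be written as $D_i=E_i/T$, with $T=\sum_{i=0}^nE_i$. Choose $x_0\ge\cdots\ge x_n$ with $c_k=x_{k-1}-x_k$. The left side of (2) is then

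$$\Phi(x)=P\Big(\sum_{i=0}^nx_iD_i>\sum_{i=0}^nx_i(q_{i+1}-q_i)\Big).$$

We may assume that $x$ is not constant. On such vectors $\Phi$ is continuous and invariant under increasing affine maps of the coordinates, so it attains its maximum. Let $x$ be a maximizer, and define $k$ by $x_0=\cdots=x_{k-1}>x_k$. We shall prove that

$$\Phi(x)\le Q(k,q_k).\tag{10}$$

Equality holds if $x_k=x_n$. So assume $x_k>x_n$, which forces $n\ge2$ and $k\le n-1$. Normalize so that $x_0=1$ and $\sum x_i(q_{i+1}-q_i)=0$. Then $x_n<0$.

*Step* 1: *the first-order condition.* For $i\ge k$ put

$$b_i=-\frac{x_i}{1-x_i},\qquad R=\sum_{i\ge k}(1-x_i)E_i,\qquad W_i=\frac{(1-x_i)E_i}{R},$$

and let

$$Y=\sum_{i\ge k}b_iW_i,\qquad \xi=\frac{E_0+\cdots+E_{k-1}}{R},\qquad V=Y-\xi.$$

Note that $\beta=\max b_i=b_n\in(0,1)$. Direct calculation gives $T=R(1-V)$ and $\sum x_iE_i=-RV$. In particular, $\Phi(x)=P(V<0)$.

The joint density of $(R,\xi,W)$ is proportional to $R^n\xi^{k-1}e^{-R(1-V)}$. Let $\varphi$ be the right-continuous density that $Y$ would have if $W$ were uniform on its simplex. Integrating out $R$, we see that $(V,\xi)$ has density

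$$C\,\xi^{k-1}\varphi(v+\xi)(1-v)^{-\nu},\qquad \xi>0,\ v<1.\tag{13}$$

With $h(t)=\int(y-t)_+^k\varphi(y)\,dy$, the density of $V$ is thus proportional to $-h'(v)(1-v)^{-\nu}$.

Now add $\varepsilon$ to each of $x_0,\ldots,x_{k-1}$. For small $\varepsilon$ of either sign the ordering is preserved, and the event defining $\Phi$ becomes

$$V<\frac{\varepsilon(\xi-q_k)}{1-\varepsilon q_k}.$$

The function $\varphi$ is bounded, compactly supported and piecewise continuous. By (13), the derivative of the probability at $\varepsilon=0$ is $C\int_0^\infty y^{k-1}(y-q_k)\varphi(y)\,dy$, and it must vanish. In terms of $u=-h/h'$, this says that

$$u(0)=q_k/k.\tag{14}$$

*Step* 2: *comparison with a two-cell problem.* Apply Lemma 6.1 with $m=\nu-k$. The right derivative of $u$ at 0 equals $-1/j$ for some real $j\in[k,n]$. By convexity and (14),

$$u(t)\ge\frac{\tau-t}{j}\quad(t<\beta),\qquad\text{where }\tau=\frac{jq_k}{k}.$$

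Since $u(t)\le(\beta-t)/k$, we have $\tau\le\beta<1$. Let $h_*(t)=h(0)(1-t/\tau)_+^j$. Integrating $(\log h)'=-1/u$ shows that

$$h\le h_*\text{ on }(-\infty,0],\qquad h\ge h_*\text{ on }[0,1).$$

Integration by parts gives

$$\frac{P(V<0)}{P(V>0)}=\frac{-h(0)+\nu\int_{-\infty}^0h(v)(1-v)^{-\nu-1}\,dv}{h(0)+\nu\int_0^1h(v)(1-v)^{-\nu-1}\,dv}.$$

The right side can only increase when $h$ is replaced by $h_*$. Since $j<\nu$, it then becomes the same odds for a variable $V_*$ with density proportional to $(\tau-v)^{j-1}(1-v)^{-\nu}$ on $v<\tau$. The variable $(\tau-V_*)/(1-V_*)$ has the Beta$(j,\nu-j)$ law, and it exceeds $\tau$ exactly when $V_*<0$. Therefore

$$\Phi(x)\le Q(j,\,jq_k/k).\tag{15}$$

*Step* 3: *reduction of $j$ to $k$.* If $q_k\ge(k+1/2)/\nu$, then (10) follows from (15) and Lemma 6.2. This proves the theorem under (i). By Lemma 6.3, it also proves it under (ii) when $k\ge2$.

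It remains to treat (ii) with $k=1$. Write $q=q_1$, so that $Q(1,q)=(1-q)^n\le\alpha_*$. If $j=1$, then (15) is (10). If $j\ge2$, then $2q\le\tau<1$, and $2q\ge5/(2\nu)$ by Lemma 6.3. Lemma 6.2, followed by Lemma 6.4 with $\rho=1$, gives

$$\Phi(x)\le Q(2,2q)=(1-2q)^{n-1}(1-2q+2nq)\le(1-q)^n.$$

*Step* 4: *the case $k=1$, $1<j<2$.* Multiply $\varphi$ by a constant so that $\int_0^\infty\varphi=1$. By (14), $\int_0^\infty y\varphi(y)\,dy=q$. Also $1/j=1-q\varphi(0)$, so

$$0<q\varphi(0)<1/2.$$

This excludes $n=2$, for then $\varphi$ is constant on $(0,\beta)$ and $q\varphi(0)=1/2$. By (13),

$$\Phi(x)=\frac{1+m_-}{m_++m_-},\qquad m_-=\int_{-\infty}^0\frac{\varphi(y)\,dy}{(1-y)^n},\qquad m_+=\int_0^1\frac{\varphi(y)\,dy}{(1-y)^n}\ge1.\tag{16}$$

For $\theta\ge0$ let $\ell(y)=\varphi(0)(1+\theta y)_+^{n-2}$ and $\varphi_*=\ell\,1_{(-\infty,\sigma)}$, where $\sigma$ is determined by $\int_0^\infty\varphi_*=1$. The moment $\int_0^\infty y\varphi_*$ equals $1/(2\varphi(0))>q$ at $\theta=0$ and tends to 0 as $\theta\to\infty$. Choose $\theta>0$ so that it equals $q$. Then $\varphi-\varphi_*$ is orthogonal on $(0,\infty)$ to all affine functions.

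By Brunn's theorem, $\varphi^{1/(n-2)}$ is concave on its support. So there is $y_1\in[0,\beta]$ such that $\varphi\ge\ell$ on $(0,y_1)$ and $\varphi<\ell$ on $(y_1,\infty)$. We draw three conclusions.

First, $y_1>0$, since otherwise $\int_0^\infty(y-\sigma)(\varphi-\varphi_*)>0$. Concavity then gives $\varphi\le\varphi_*$ on $(-\infty,0)$.

Second, $\sigma\le\beta<1$, since otherwise $\int_0^\infty(y-y_1)(\varphi-\varphi_*)<0$.

Third, $\int_0^1(\varphi-\varphi_*)(1-y)^{-n}\ge0$. Indeed, if $y_1\ge\sigma$, then $\varphi=\varphi_*$ a.e. on $(0,\infty)$. If $y_1<\sigma$, subtract from the convex function $(1-y)^{-n}$ its chord through $y_1$ and $\sigma$. The difference, like $\varphi-\varphi_*$, is nonpositive between these points and nonnegative elsewhere in $(0,1)$.

It follows that (16) can only increase when $\varphi$ is replaced by $\varphi_*$. The resulting integrals are elementary, since

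$$\frac{d}{dy}\Big(\frac{1+\theta y}{1-y}\Big)^{n-1}=(n-1)(1+\theta)\frac{(1+\theta y)^{n-2}}{(1-y)^n}.$$

With $w=1/(1+\theta\sigma)\in(0,1)$, they give

$$\Phi(x)\le(1-\sigma)^{n-1}\Big\{1-\sigma+\sigma\,\frac{1-w^n}{1-w}\Big\}.\tag{17}$$

Put $\rho=(\sigma-q)/q$. It lies in $(0,1]$ because $\varphi_*$ increases on $(0,\sigma)$. Computing the first moment of $\varphi_*$ gives $\rho=A/B$, where

$$A=1-nw^{n-1}+(n-1)w^n=(1-w)^2\sum_{i=0}^{n-2}(i+1)w^i,$$

$$B=n-1-nw+w^n=(1-w)^2\sum_{i=0}^{n-2}(i+1)w^{n-2-i}.$$

Since $A+B=n(1-w)(1-w^{n-1})$ and $A+w^{n-1}B=(1-w^n)(1-w^{n-1})$, we obtain

$$\sigma\,\frac{1-w^n}{1-w}=nq(\rho+w^{n-1}).\tag{18}$$

Finally we show that $w^{n-1}\le\rho^3$. Let $a=(n-2)/3$, and let $I$ take the values $i=0,\ldots,n-2$ with probabilities proportional to $i+1$. Then $\mathsf EI=2a$, so $I$ and $4a-I$ have the same first two moments. As a function of $w$, $A-w^aB$ is a positive multiple of

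$$(1-w)^2\big(\mathsf Ew^I-\mathsf Ew^{4a-I}\big),$$

and so it has a zero of order at least five at $w=1$. It is a combination of at most six real powers of $w$, so by Descartes' rule it has no other positive zero. It tends to 1 as $w\to0$, and is therefore positive on $(0,1)$. Thus $\rho^3\ge w^{n-2}\ge w^{n-1}$.

Now (17), (18) and Lemma 6.4 give (10). □

PROOF OF PROPOSITION 3.2. Put $t=\log(1/\alpha)\in(0,L)$. As $n\to\infty$, $nq_1\to t$, and $nq_2$ tends to the positive root of $(1+y)e^{-y}=e^{-t}$. This root exceeds $2t$ because $1+2t>e^t$. Hence $q_2>2q_1$ for large $n$.

Take $c_1=\varepsilon$ and $c_2=1-\varepsilon$. At $\varepsilon=0$ the left side of (2) equals $\alpha$. Since $\mathsf E(U_{(1)}\mid U_{(2)})=U_{(2)}/2$, its derivative there is $g(q_2)(q_2/2-q_1)>0$, where $g$ is the density of $U_{(2)}$. □

6.2. *Proofs for Section 4.*

PROOF OF THEOREM 4.1 (after [17]). We have $G_n(y)=P(E_0+\sum(1-y_i)E_i\ge0)$. This is nonincreasing in each $y_i$, and coordinates equal to 1 drop out. Adding constants, we may assume that all means equal 1. Every such law is a mixture of mean-one laws on at most two points. So it suffices to treat

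$$Y_i\in\{1-\gamma_i,\ 1+\beta_i\},\qquad 1\ge\gamma_1\ge\cdots\ge\gamma_n>0,\quad\beta_i>0,$$

where the upper value has probability $\gamma_i/(\gamma_i+\beta_i)$. Let $H=\{i:Y_i>1\}$.

For $C\subset\{1,\ldots,m\}$ put

$$Z_C=E_0+\sum_{i\le m,\ i\notin C}\gamma_iE_i-\sum_{i\in C}\beta_iE_i.$$

Given a maximal chain $\emptyset=C_0\subset\cdots\subset C_m$, write $Z_j=Z_{C_j}$, $F_j=P(Z_j\ge0)$ and $F_{m+1}=0$. The associated *chain law* gives mass $F_j-F_{j+1}$ to $C_j$. Under it, the increasing event $\{C:P(Z_C\ge0)\le\alpha\}$ has probability at most $\alpha$. It is therefore enough to show that $H\cap\{1,\ldots,m\}$ is stochastically dominated by a mixture of chain laws. This is trivial for $m=0$, and we proceed by induction.

Fix a chain as above. Put $\gamma=\gamma_{m+1}$, $\beta=\beta_{m+1}$ and $p=\gamma/(\gamma+\beta)$, and let

$$a_j=P(Z_j+\gamma E\ge0),\qquad b_j=P(Z_j-\beta E\ge0),\qquad b_{m+1}=0.$$

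We use two facts about linear combinations $Z$ of independent exponentials, with densities $f_Z$. First, by characteristic functions,

$$P(Z+sE\ge0)-P(Z+tE\ge0)=(s-t)f_{Z+sE+tE'}(0).\tag{19}$$

Second, increasing a coefficient increases $Z$ in the likelihood ratio order, because convolution with a log-concave density preserves that order ([14], Theorem 1.C.9). It therefore cannot increase

$$\Lambda(Z)=\frac{f_Z(0)}{f_{Z-\beta E'}(0)}=\frac{f_Z(0)}{\mathsf Ef_Z(\beta E')}.$$

By these facts, the numbers

$$\theta_j=\frac{a_j-F_j}{a_j-b_j}=p\,\Lambda(Z_j+\gamma E)$$

satisfy $0=\theta_0\le\cdots\le\theta_m\le\theta_{m+1}:=1$. Choose $J\in\{0,\ldots,m\}$ at random with $P(J<j)=\theta_j$, and draw a set from the law of the extended chain

$$C_0,\ \ldots,\ C_J,\ C_J\cup\{m+1\},\ \ldots,\ C_m\cup\{m+1\}.$$

This set contains $C_j$ with probability $(1-\theta_j)a_j+\theta_jb_j=F_j$. So its trace on $\{1,\ldots,m\}$ has the original chain law. It equals $C_j\cup\{m+1\}$ with probability $\theta_{j+1}(b_j-b_{j+1})$. The induction is complete once we show that

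$$\theta_{j+1}(b_j-b_{j+1})\ge p\,(F_j-F_{j+1}).$$

For $j=m$ this holds because $b_m=F_m/(1+\beta)\ge pF_m$. For $j<m$, let $C_{j+1}=C_j\cup\{i\}$. By (19), and since $\gamma_i\ge\gamma$,

$$\frac{F_j-F_{j+1}}{b_j-b_{j+1}}=\Lambda(Z_{j+1}+\gamma_iE)\le\Lambda(Z_{j+1}+\gamma E)=\frac{\theta_{j+1}}p.\qquad\square$$

PROOF OF THEOREM 4.2. The case $\mu=1$ is trivial. Otherwise the variables $Y_i=(1-X_i)/(1-\mu)$ are independent and nonnegative with mean 1. Conditionally on the data, and by exchangeability of the $D_i$,

$$G_n(Y)=P\Big(\sum_{i=0}^nX_{[i]}D_i\ge\mu\Big)=P\Big(X_{[n]}+\sum_{k=1}^n(X_{[k-1]}-X_{[k]})U_{(k)}\ge\mu\Big).$$

If $M_n(q)<\mu$, then (1) and Theorem 3.1 give $G_n(Y)\le\alpha(q)$. By Theorem 4.1, this has probability at most $\alpha(q)$.

For Bernoulli$(p)$ data with $N$ successes, $M_n(q)=q_{N+1}$. As $p\downarrow q_k$, the probability $P(q_{N+1}<p)$ tends to $P(\mathrm{Bin}(n,q_k)\le k-1)$. Maximizing over $k$ proves the last assertion. □

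PROOF OF COROLLARY 4.3. Part (a) is Theorem 4.2 with $q_k=q_k(\alpha)$.

For (b), let $\gamma_k$ be the Poisson factors of Section 2. Letting $n\to\infty$ in Lemma 6.3 gives $\gamma_k\ge k$ for every $k$. Hoeffding ([7], Theorem 4) showed that, among sums of a given number of independent Bernoulli variables with total mean $\gamma\ge k$, the binomial maximizes the probability of at most $k-1$ successes. If $\gamma_k<n$, pad a $\mathrm{Bin}(n,\gamma_k/n)$ variable with zeros and pass to the Poisson limit. This gives $P(\mathrm{Bin}(n,\gamma_k/n)\le k-1)\le\alpha$. Hence $q_k(\alpha)\le\gamma_k/n$ for all $k\le n+1$, and so $\bar\mu_n^P(\alpha)\ge\bar\mu_n(\alpha)$.

For (c), put $q_k'=\max\{q_k(\alpha),(k+1/2)/(n+1)\}$ for $1\le k\le n$. Then $q'$ satisfies (i), and $\alpha(q')\le\alpha$. An integer mean of a binomial law is also a median, so $q_k(\alpha)\ge(k-1)/n$. Therefore $q_k'-q_k(\alpha)\le3/(2n+2)$, and (1) gives $M_n(q')\le\bar\mu_n(\alpha)+3/(2n+2)$. Now apply Theorem 4.2 to $q'$. □

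PROOF OF COROLLARY 4.4. The function $K_s(u,v)$ is strictly decreasing in $u$ on $[0,v]$. At $v=q_k^{s,t}$, the event in (3) is therefore $\{n\mathbb F_n(v)\le k-1\}$. Thus $\alpha(q^{s,t})\le\alpha$, and Theorem 4.2 applies. For $s=1$, Chernoff's inequality bounds the probability in (3) by $e^{-t}$. □
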